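\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bo}{\mathring{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Rates, Fluctuations and Large Deviations\\ for Neural Fields on Sparse Disordered Networks}
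\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ noisy rate neurons on a disordered network with mean degree of order $d_n$. Avitabile and MacLaurin proved that this system converges to a Gaussian neural field, and they expected a rate $n^{-1/2}$ and a Central Limit Theorem. For directed random networks and every sequence $d_n\to\infty$, we show that the mean-square error of an observable is $\sigma^2/n+b_1^2/d_n^2$ to leading order. The expected rate therefore fails when $d_n\ll\sqrt n$. We identify a sparse neural field which gives the mean of the network up to $O(1/n)$, we expand it to all orders in $1/d_n$, and we prove a Central Limit Theorem around it, however slowly $d_n$ diverges. With exact centring, the Central Limit Theorem extends to general pair interactions and to undirected and deterministic graphs; earlier theorems required $d_n\gg\sqrt n$. Finally, we prove that convergence of the network in cut norm is necessary, as well as sufficient, for the mean-field Large Deviation Principle.
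\end{abstract}

\section{Introduction}

Neural fields describe cortical activity by a few variables at each point of space \cite{WC}. They are meant to approximate a large but finite network, and such a network has two sizes: the number $n$ of neurons, and the typical number $d_n$ of synapses on a neuron. The second is usually far smaller than the first. In this paper we determine how each of them enters the error of the approximation.

We work with the model of Avitabile and MacLaurin \cite{AM}, in which the neuron at position $x^j$ of a cortex $D$ has a state $u^j_t\in\R^q$ satisfying
\begin{equation}\label{eq:model}
du^j_t=\Bigl(-Lu^j_t+\frac1{d_n}\sum_{k=1}^nK^{jk}f(u^k_t)+I(t,x^j)\Bigr)dt+G(t,x^j)\,dW^j_t,\qquad u^j_0=z^j .
\end{equation}
Here $d_n=n\varphi_n$, the $W^j$ are independent Brownian Motions, and the connections $K^{jk}/\varphi_n$ approximate a kernel $\cK(x^j,x^k)$ on average. Theorem 3.9 and Lemma 3.10 of \cite{AM} state that the empirical measure converges almost surely to a law with Gaussian marginals, whose mean and covariance solve the neural field equations
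\begin{equation}\label{eq:field}
\begin{aligned}
\partial_tm(t,x)&=-Lm(t,x)+\int_D\cK(x,x')F\bigl(m(t,x'),V(t,x')\bigr)\ell(dx')+I(t,x),\\
\partial_tV(t,x)&=-LV(t,x)-V(t,x)L^{\top}+G(t,x)G(t,x)^{\top}.
\end{aligned}
\end{equation}
The measure $\ell$ is the distribution of the positions, and $F(m,V)$ is the average of $f$ under the Gaussian law $\cN(m,V)$. Theorem 3.13 of \cite{AM} is the corresponding Large Deviation Principle. No rate of convergence is proved there. In \cite[Section 5.3]{AM} the authors expect an error $O(n^{-1/2})$ and a Central Limit Theorem, and they go on to observe this rate in simulations with $\varphi_n=1$.

Laws of large numbers and Large Deviations for diffusions on random graphs are available whenever the degree diverges; see Oliveira and Reis \cite{OR}, and also Coppini, Dietert and Giacomin \cite{CDG}. Fluctuations are less well understood. The all-to-all case is classical \cite{Tanaka,Sznitman}, and Bhamidi, Budhiraja and Wu \cite{BBW} treated dense random graphs. Coppini, Lu\c{c}on and Poquet \cite{CLP} reached $d_n\gg n^{3/4}$ on directed Erd\H{o}s--R\'enyi graphs. The strongest result that we know of is due to Shkolnikov and Yeung \cite{SY}. Building on Lacker, Yeung and Zhou \cite{LYZ}, they prove a Central Limit Theorem for a class of stochastic matrices which includes regular and Erd\H{o}s--R\'enyi graphs with $d_n\gg\sqrt n$. They note that this threshold is sharp in a spatial model of Lu\c{c}on and Stannat \cite{LS}, and they expect it to be sharp for Erd\H{o}s--R\'enyi graphs.

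At the opposite extreme of bounded degree, the limit is a process on a random tree \cite{ORS,LRW}. It is described in the physics literature by dynamical cavity equations; see Metz and P\'erez Castillo \cite{MP}. What we call the sparse neural field is the cavity equation for \eqref{eq:model} on a directed graph. Our contribution to it is an error bound which is uniform over all degrees up to $n$, and so includes graphs that are far from being trees.

We find that the threshold $\sqrt n$ concerns only the centring, and that the fluctuations themselves are the same at every diverging degree. In more detail, we prove the following.
\begin{enumerate}
\item On directed random networks, the mean of the empirical measure is within $O(1/n)$ of the sparse neural field. The latter has an expansion to all orders in $1/d_n$, and its first term is given by a forced linearisation of \eqref{eq:field}.
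\item A Central Limit Theorem holds around the sparse neural field for every $d_n\to\infty$. It yields the leading-order error in the theorem of \cite{AM}, and shows that the rate $n^{-1/2}$ is lost when $d_n\ll\sqrt n$. As in \cite{AM}, the firing rate need only be bounded and Lipschitz.
\item Around the exact mean, the Central Limit Theorem holds for nonlinear local dynamics and pair interactions, on a class of networks which contains all regular graphs of diverging degree. Some control of the out-degrees is needed: the theorem can fail under the connectivity hypothesis of \cite{AM} alone.
\item Given the other connectivity assumptions of \cite{AM}, the graphon condition used there is necessary for the Large Deviation Principle. Its validity for a single sequence of initial conditions already forces convergence in cut norm.
\end{enumerate}

For the Central Limit Theorem we apply the Gaussian Poincar\'e inequality to the \emph{difference} between an observable and a sum of independent variables. This reduces the theorem to a law of large numbers for an adjoint equation, for which no rate is needed. The Poincar\'e inequality is used in \cite{SY} to bound the variance. Malliavin and Glauber derivatives have been used for all-to-all systems in \cite{ANS,BD,BS}, and adjoints of deterministic equations on sparse graphs are studied in \cite{YWT}.

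Section \ref{sec:notation} fixes notation, and Section \ref{sec:model} contains the hypotheses and the theorems. Section \ref{sec:examples} gives the first correction to \eqref{eq:field} and some examples. The proofs occupy Section \ref{sec:proofs} and Appendix \ref{sec:appendix}, and Section \ref{sec:conclusion} lists what remains open.

\section{Notation}\label{sec:notation}

We write $|\cdot|$ for Euclidean and Frobenius norms, $\la\nu,\psi\ra=\int\psi\,d\nu$, and $\cR(\cdot\|\cdot)$ for relative entropy. Constants $C,c>0$ may change from line to line and never depend on $n$.

Fix $T>0$, and let $X=C([0,T],\R^q)$ with the supremum norm $\|\cdot\|$. Points of $S=D\times X$ are written $s=(x,u)$ and $s'=(x',u')$, and points of $D\times\R^q$ are written $y=(x,z)$. The space $Y_T$ consists of the probability measures on $S$ with a finite first moment, with the $1$-Wasserstein distance. We set
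\[
(\cA h)_t=\int_0^te^{-(t-r)L}h_r\,dr,\qquad \|u\|_\lambda=\sup_{t\le T}e^{-\lambda t}|u_t|,
\]
so that $\|\cA h\|_\lambda\le C\lambda^{-1}\|h\|_\lambda$, with $C$ independent of $\lambda>0$.

An \emph{observable} is a continuous function $\psi:S\to\R$ which is Fr\'echet differentiable in $u$, and whose derivative $\partial\psi:S\to X^*$ is continuous and satisfies $\|\partial\psi(s)\|\le C(1+\|u\|)^\gamma$ for some $\gamma\ge0$. Examples are the functions $g(x)u_{\alpha,t}$ and $g(x)u_{\alpha,t}u_{\beta,t}$ considered in \cite{AM}.

\section{Particle Model}\label{sec:model}

We write $B^{jk}=K^{jk}/d_n\in\R^{q\times q}$ for the weights in \eqref{eq:model}, and we study
\[
\hat\mu^n=\frac1n\sum_{j=1}^n\delta_{s^j}\in Y_T,\qquad s^j=(x^j,u^j).
\]
The weights are always independent of the noise. Their dependence on $n$, and that of $y^j=(x^j,z^j)$, is suppressed.

\subsection{Geometry, functional inputs and initial conditions}

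The following two hypotheses are in force throughout.

\begin{hypothesis}[Functional inputs]\label{hyp:inputs}
The cortex $D$ is a compact metric space, and $L\in\R^{q\times q}$. The maps $\cK:D\times D\to\R^{q\times q}$, $I:[0,T]\times D\to\R^q$ and $G:[0,T]\times D\to\R^{q\times q}$ are continuous, and each $G(t,x)$ is invertible. The firing rate $f(v)=(f_\alpha(v_\alpha))_{\alpha\le q}$ is bounded and Lipschitz.
\end{hypothesis}

\begin{hypothesis}[Initial conditions]\label{hyp:initial}
The points $y^j$ are deterministic, $\kappa_n=n^{-1}\sum_j\delta_{y^j}$ converges weakly to a measure $\kappa=\kappa_\infty$, and $\sup_nn^{-1}\sum_j|z^j|^p<\infty$ for every $p$.
\end{hypothesis}

Compared with \cite{AM}, we have added the moment bound, because our observables are unbounded, and we do not require $\kappa$ to be Gaussian.

Let $\xi(y)$ solve $d\xi_t=(-L\xi_t+I(t,x))dt+G(t,x)dW_t$ with $\xi_0=z$, and let $\xi^j$ be the copy of $\xi(y^j)$ driven by $W^j$. Then \eqref{eq:model} reads
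\begin{equation}\label{eq:mild}
u^j=\xi^j+\cA\sum_kB^{jk}f(u^k).
\end{equation}

\subsection{Connectivity}

\begin{hypothesis}[Random connections]\label{hyp:random}
We have $1\le d_n=n\varphi_n\le n$ and $d_n\to\infty$. The pairs $(K^{jk},K^{kj})$, $j\le k$, are independent, and $K^{jk}\in\mathbb A\cup\{0\}$ for a fixed finite set $\mathbb A$ of nonzero matrices. There are continuous functions $p_a:D\times D\to[0,\infty)$ such that $\cK=\sum_{a\in\mathbb A}a\,p_a$ and, for $j\ne k$ and $a\in\mathbb A$,
\[
\E K^{jk}=\varphi_n\cK(x^j,x^k),\qquad
\bigl|\PP(K^{jk}=a)-\varphi_np_a(x^j,x^k)\bigr|\le C\varphi_n^2 .
\]
Also $\PP(K^{jj}\ne0)\le C\varphi_n$. The network is called \emph{directed} if all the $K^{jk}$ are independent.
\end{hypothesis}

The random ternary matrices of \cite{AM}, with independent entries, form a directed network in this sense. For general weights we put
\[
\bar B^{jk}=\frac1n\cK(x^j,x^k),\qquad \Bo=B-\bar B,\qquad M_{jk}=|B^{jk}|+|B^{kj}|,\qquad \varrho_j=\sum_kM_{jk},
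\]
\[
\delta_n=\max_{v\in[-1,1]^{qn}}\frac1n\sum_j|(\Bo v)^j|,\qquad
R^n=\max_{v\in[-1,1]^{qn}}\frac1n\sum_j|(\Bo v)^j|^2 .
\]
The number $\delta_n$ is equivalent to the cut norm of $\Bo$, and $R^n\to0$ is the graphon condition in \cite[Hypothesis 3.5]{AM}. One has $\delta_n^2\le R^n$, and $R^n\le C\delta_n$ if the sums $\sum_k|B^{jk}|$ are bounded.

\begin{hypothesis}[Diffuse connections]\label{hyp:diffuse}
The weights, which may be deterministic, satisfy:
\begin{enumerate}
\item $\sup_nn^{-1}\sum_j\E e^{\lambda\varrho_j}<\infty$ for every $\lambda>0$;
\item $n^{-1}\sum_{j,k}\E|B^{jk}|^2\to0$;
\item $n^{-1}\sum_j\E\bigl(|\sum_k\Bo^{jk}g(y^k)|+|\sum_k\Bo^{kj}g(y^k)|\bigr)\to0$ for every bounded continuous $g:D\times\R^q\to\R$.
\end{enumerate}
\end{hypothesis}

For example, let $q=1$ and $\cK=1$, and let all the $y^j$ be equal. Then Hypothesis \ref{hyp:diffuse} holds on any sequence of $d_n$-regular graphs with $d_n\to\infty$. It also holds for all matrices admitted in \cite{SY}. The next lemma is proved in Appendix \ref{sec:appendix}.

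\begin{lemma}\label{lem:graphs}
If item 1 of Hypothesis \ref{hyp:diffuse} holds and $\E\delta_n\to0$, then items 2 and 3 hold for every choice of the $z^j$. Hypothesis \ref{hyp:random} implies these two conditions. It also implies that almost every realisation of the networks satisfies them as a deterministic sequence.
\end{lemma}

\subsection{The sparse neural field}

Let $\nu\in Y_T$, $x\in D$ and $\eps\in(0,1]$. Take a Poisson process $\{(a_i,x_i,u_i)\}$ on $\mathbb A\times S$ with intensity $\eps^{-1}p_a(x,x')\nu(ds')$, and define the synaptic inputs
\[
H^\eps(x,\nu)=\eps\sum_ia_if(u_i),\qquad H^0(x,\nu)=\int\cK(x,x')f(u')\,\nu(ds').
\]
For $\eps\in[0,1]$ and $n\le\infty$, let
\[
\cT^\eps_n\nu=\text{law of }\bigl(x,\ \xi(y)+\cA H^\eps(x,\nu)\bigr),\qquad y\sim\kappa_n,
\]
where $\xi(y)$ and $H^\eps(x,\nu)$ are independent given $y$.

\begin{lemma}\label{lem:fixed}
The map $\cT^\eps_n$ has a unique fixed point $\mu^\eps_n\in Y_T$.
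\end{lemma}

We call $\mu^\eps_n$ the \emph{sparse neural field}. The limit found in \cite{AM} is $\mu:=\mu^0_\infty$, and $\mu^0_n$ is the same neural field started from the actual data $\kappa_n$. We compare the network with $\mu_n^0$ because no rate is assumed for $\kappa_n\to\kappa$. The difference $\mu^0_n-\mu$ is a quadrature error which does not involve the connections; see Section \ref{sec:ring}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp:random} with a directed network, and let $\psi$ be an observable.
\begin{enumerate}
\item We have $\bigl|\E\la\hat\mu^n,\psi\ra-\la\mu_n^{1/d_n},\psi\ra\bigr|\le C/n$.
\item There is $\sigma^2(\psi)\ge0$, which depends on the connectivity only through $\cK$, such that
\[
\sqrt n\,\bigl\la\hat\mu^n-\mu_n^{1/d_n},\psi\bigr\ra\ \Longrightarrow\ \cN(0,\sigma^2(\psi)).
\]
The conditional law given the network converges in probability to the same limit.
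\item There are numbers $b_{r,n}(\psi)$, bounded in $n$, such that for every $N$
\[
\la\mu_n^\eps,\psi\ra=\la\mu_n^0,\psi\ra+\sum_{r=1}^N\eps^r\,b_{r,n}(\psi)+O(\eps^{N+1}),
\]
uniformly in $n\le\infty$ and $\eps\in[0,1]$. Moreover $b_{1,n}(\psi)\to b_1(\psi):=b_{1,\infty}(\psi)$.
\end{enumerate}
\end{theorem}

In particular, the first $N$ corrections are enough for the centring when $d_n^{N+1}\gg\sqrt n$. With no correction we obtain the error of the neural field itself.

\begin{corollary}\label{cor:rate}
Under the assumptions of Theorem \ref{thm:main},
\[
\E\la\hat\mu^n-\mu^0_n,\psi\ra^2=\frac{\sigma^2(\psi)+o(1)}{n}+\frac{b_1(\psi)^2+o(1)}{d_n^2}.
\]
If $\sqrt n/d_n\to c\in[0,\infty)$, then $\sqrt n\la\hat\mu^n-\mu_n^0,\psi\ra\Rightarrow\cN(c\,b_1(\psi),\sigma^2(\psi))$. If $\sqrt n/d_n\to\infty$, then $d_n\la\hat\mu^n-\mu_n^0,\psi\ra\to b_1(\psi)$ in $L^2$.
\end{corollary}

The fluctuations do not rely on the special form of \eqref{eq:model}. Consider the system
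\begin{equation}\label{eq:general}
du^j_t=\Bigl(\Gamma_0(t,x^j,u^j_t)+\sum_kB^{jk}\Gamma(u^j_t,u^k_t)\Bigr)dt+G(t,x^j)\,dW^j_t,\qquad u^j_0=z^j+\Sigma\zeta^j .
\end{equation}
Here $\Gamma_0$ is continuous with a bounded continuous gradient in $u$, and $\Gamma:\R^{2q}\to\R^q$ is bounded with a bounded continuous gradient. The matrix $\Sigma$ is fixed, and the $\zeta^j$ are standard Gaussian vectors, independent of each other and of everything else.

\begin{theorem}\label{thm:clt}
Assume Hypothesis \ref{hyp:diffuse}, and let $u$ solve either \eqref{eq:model} or \eqref{eq:general}. For an observable $\psi$ put
\[
Z_n=\sqrt n\,\bigl(\la\hat\mu^n,\psi\ra-\E[\la\hat\mu^n,\psi\ra\mid B]\bigr).
\]
There is $\sigma^2(\psi)$, which depends on the connectivity only through $\cK$, such that $\E Z_n^2\to\sigma^2(\psi)$ and the law of $Z_n$ given $B$ converges in probability to $\cN(0,\sigma^2(\psi))$. Under Hypothesis \ref{hyp:random}, whether or not the network is directed,
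\begin{equation}\label{eq:selfav}
\Var\bigl(\E[\la\hat\mu^n,\psi\ra\mid B]\bigr)\le\frac{C}{nd_n}.
\end{equation}
\end{theorem}

The variance is given by \eqref{eq:sigma} for the system \eqref{eq:general}, and hence for \eqref{eq:model} with $f\in C^1$. For Lipschitz $f$ it is the limit of the variances obtained by mollifying $f$. Joint convergence for several observables follows by linearity.

\begin{remark}
By Lemma \ref{lem:graphs}, Theorem \ref{thm:clt} applies to almost every realisation of a random network, even if the initial conditions are chosen after seeing it. For \eqref{eq:general} the proof does not use the invertibility of $G$. If the network in Hypothesis \ref{hyp:random} is not directed, we prove item 1 of Theorem \ref{thm:main} with $C/d_n$ in place of $C/n$. The root mean-square error in Corollary \ref{cor:rate} is then still $O(n^{-1/2}+d_n^{-1})$.
\end{remark}

\subsection{Large Deviations Results}

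Put $\cJ(\nu)=\cR(\nu\,\|\,\cT^0_\infty\nu)$ if $(x,u_0)$ has law $\kappa$ under $\nu$, and $\cJ(\nu)=\infty$ otherwise. This is the rate function of \cite{AM}, as the contraction argument in Section \ref{sec:ldp} shows.

\begin{theorem}\label{thm:ldp}
Consider \eqref{eq:model} with arbitrary deterministic weights.
\begin{enumerate}
\item If $\delta_n\to0$, then $\hat\mu^n$ satisfies the Large Deviation Principle in $Y_T$ with speed $n$ and good rate function $\cJ$, and $\hat\mu^n\to\mu$ almost surely.
\item Suppose that no $f_\alpha$ is constant, that $\sup_nR^n<\infty$, and that $n^{-1}\sum_j|B^{jj}|\to0$. If
\[
\limsup_{n\to\infty}n^{-1}\log\PP(\hat\mu^n\in\mathcal F)\le-\inf_{\mathcal F}\cJ\qquad\text{for every closed }\mathcal F\subset Y_T,
\]
then $\delta_n\to0$.
\end{enumerate}
\end{theorem}

Item 1 removes the bounds on weights and degrees from Theorems 3.9 and 3.13 of \cite{AM}. It combines the method of Tanaka \cite{Tanaka} with a pathwise comparison of the kind used in \cite{OR}, and the new part of the theorem is item 2. The assumptions on the weights in item 2 follow from items 2, 3 and 5 of \cite[Hypothesis 3.5]{AM}. Given those items and nonconstant firing rates, the Large Deviation Principle is therefore \emph{equivalent} to $R^n\to0$.

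\section{Sparsity-induced corrections and examples}\label{sec:examples}

In this section we make the coefficient $b_1$ explicit. To first order in $1/d_n$ the marginals remain Gaussian: sparsity raises the covariance, and this in turn shifts the mean.

\begin{lemma}\label{lem:first}
Let $\kappa(dx,dz)=\ell(dx)\,\cN(m_0(x),V_0(x))(dz)$ with $m_0,V_0$ continuous, and let $(m,V)$ solve \eqref{eq:field} with these initial data. For $t>0$ and an observable $\psi(s)=g(x,u_t)$,
\[
b_1(\psi)=\frac{d}{d\eps}\Big|_{\eps=0}\int_D\bigl\la\cN\bigl((m+\eps m_1)(t,x),(V+\eps V_1)(t,x)\bigr),g(x,\cdot)\bigr\ra\,\ell(dx).
\]
Here $m_1(0,\cdot)=0$ and, with the derivatives of $F$ evaluated at $(m,V)(t,x')$,
\begin{align*}
V_1(t,x)&=\sum_{a\in\mathbb A}\int p_a(x,x')\,(\cA af(u'))_t\,(\cA af(u'))_t^{\top}\,\mu(ds'),\\
\partial_tm_1(t,x)&=-Lm_1(t,x)+\int_D\cK(x,x')\bigl(\partial_mF[m_1(t,x')]+\partial_VF[V_1(t,x')]\bigr)\ell(dx').
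\end{align*}
\end{lemma}

The proof is at the end of Section \ref{sec:expansion}.

\subsection{The ring model}\label{sec:ring}

Let $q=1$ and $f>0$, let the $x^j$ be equally spaced on a ring, and let $z^j=m_0(x^j)$. Take a directed random network with some $p_a\not\equiv0$, and suppose that $\cK,I,G,m_0$ are Lipschitz in the positions. Fix $t>0$, and consider the observables $g(x)u_t$ and $g(x)u_t^2$, where $g$ is a real Fourier mode.

The map $x\mapsto\xi(x,m_0(x))+\cA H^0(x,\mu)$ is Lipschitz into every $L^p(\PP;X)$. Replacing $\kappa$ by $\kappa_n$ in the contraction \eqref{eq:volterra} below therefore produces a Riemann-sum error $O(1/n)$ at its fixed point, and so $\la\mu_n^0-\mu,\psi\ra=O(1/n)$. Thus Corollary \ref{cor:rate} holds with $\mu$ in place of $\mu_n^0$. By Lemma \ref{lem:first},
\[
b_1(gu_t)=\int g\,m_1\,d\ell,\qquad b_1(gu_t^2)=\int g\,(V_1+2mm_1)\,d\ell .
\]
Since $V_1(t,\cdot)\not\equiv0$, these numbers cannot all vanish. Hence \emph{the root mean-square errors of these observables are all $O(n^{-1/2})$ if and only if $\liminf_nd_n/\sqrt n>0$.} The simulations in \cite{AM} have $d_n=n$ and lie in this range.

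\subsection{The two connectivity conditions are not comparable}

In both examples below $q=1$, $L=0$, $I=0$, $G=1$, $z^j=0$, and $f$ is a smooth sigmoid.

\emph{Large Deviations without a Central Limit Theorem.} Take any $\varphi_n\to0$ with $d_n\to\infty$, and let $k_n=\lceil d_n\sqrt{\varphi_n}\rceil$. Put $K^{jk}=1$ if $k\le k_n<j$, and $K^{jk}=0$ otherwise. Since $k_n/d_n\to0$, all of \cite[Hypothesis 3.5]{AM} holds with $\cK=0$. However,
\[
\sqrt n\,\la\hat\mu^n,u_T\ra=\frac1{\sqrt n}\sum_jW^j_T+\Bigl(1-\frac{k_n}n\Bigr)\frac{\sqrt{nk_n}}{d_n}\cdot\frac1{\sqrt{k_n}}\sum_{k\le k_n}\int_0^Tf(W^k_t)\,dt .
\]
The integrals are independent copies of a nonconstant variable, and $nk_n/d_n^2\ge\varphi_n^{-1/2}\to\infty$. No centring makes this sequence tight.

\emph{A Central Limit Theorem without the mean-field Large Deviations.} On the ring, let $\cK=1$ and $B^{jk}=(1+(-1)^{j+k})/n$. Hypothesis \ref{hyp:diffuse} holds, so the fluctuations are those of the all-to-all network. But $\delta_n=1$, so the upper bound in Theorem \ref{thm:ldp} fails.

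\section{Proofs}\label{sec:proofs}

Section \ref{sec:influence} bounds the effect of a perturbation on the network. The bounds are averages over neurons, because $\max_j\varrho_j$ is unbounded on random networks with $d_n\ll\log n$. Section \ref{sec:clt} proves Theorem \ref{thm:clt}. Sections \ref{sec:bias} and \ref{sec:expansion} treat the mean and complete the proof of Theorem \ref{thm:main}. Section \ref{sec:ldp} is devoted to Large Deviations.

\subsection{Propagation of perturbations}\label{sec:influence}

Assume item 1 of Hypothesis \ref{hyp:diffuse}. For an array $v=(v^j)_{j\le n}$ of random variables, let $[v]_p=(n^{-1}\sum_j\E|v^j|^p)^{1/p}$. We call $v$ \emph{tame} if $[v]_p$ is bounded in $n$ for every $p$, and \emph{negligible} if $[v]_p\to0$ for every $p$. By H\"older's inequality, the product of a tame and a negligible array is negligible. A tame array is negligible as soon as $[\min(|v|,1)]_1\to0$.

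Let $\Lambda=M+\operatorname{diag}(\varrho)$ and $Q=\exp(\lambda_0\Lambda)$, where $\lambda_0\ge1$ is a sufficiently large constant. The matrix $Q$ is symmetric, and $Q\ge M\ge0$ entrywise. For $v\in[0,\infty)^n$ and bounded measurable $e:[0,T]\to[0,\infty)^n$, iteration gives the entrywise implication
\begin{equation}\label{eq:gronwall}
e_t\le v+C\int_0^t(e_r+\Lambda e_r)\,dr\ \text{ for all }t\qquad\Longrightarrow\qquad\sup_te_t\le e^{CT}Qv,
\end{equation}
provided $\lambda_0\ge CT$. The same holds with $\int_t^T$ in place of $\int_0^t$.

\begin{lemma}\label{lem:Q}
For each integer $p\ge1$ and each nonnegative array $v$, we have $[Qv]_p\le C_p[v]_{4p}$. In particular $Q$ and $M$ map tame arrays to tame arrays, and negligible arrays to negligible arrays.
\end{lemma}

\begin{proof}
We use an inequality of Sidorenko \cite{Sid}: for a tree with vertices $0,\dots,m$,
\begin{equation}\label{eq:tree}
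\sum_{j_0,\dots,j_m}\ \prod_{\text{edges }\{i,i'\}}M_{j_ij_{i'}}\le\sum_j\varrho_j^m .
\end{equation}
Here is a proof. There is equality for $m\le1$. For $m\ge2$, discard the indices with $\varrho_j=0$ and give $(j_0,\dots,j_m)$ the weight $\prod M_{j_ij_{i'}}\prod_i\varrho_{j_i}^{1-\deg i}$. Summing out leaves shows that each coordinate has marginal $\varrho$. The left side of \eqref{eq:tree} is the integral of $\prod_i\varrho_{j_i}^{\deg i-1}$ against this weight. The exponents add up to $m-1$, so H\"older's inequality gives \eqref{eq:tree}.

Since $(\Lambda v)^j=\sum_kM_{jk}(v^j+v^k)$, the number $(\Lambda^m\one)^j$ is a sum of $2^m$ tree sums with $m$ edges and with the root fixed at $j$. Multiplying such sums amounts to joining the trees at the root. Expanding the exponential, we obtain
\[
\sum_j\bigl((Q\one)^j\bigr)^p\le\sum_je^{2p\lambda_0\varrho_j},
\]
so $Q\one$ is tame. Next, with powers taken entrywise, $(Qv)^p\le(Q\one)^{p-1/2}(Qv^{2p})^{1/2}$. By the Cauchy--Schwarz inequality and the symmetry of $Q$,
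\[
[Qv]_p^{2p}\le C\,[Qv^{2p}]_1=C\,[(Q\one)v^{2p}]_1\le C\,[v]_{4p}^{2p}.\qedhere
\]
\end{proof}

\subsection{Gaussian fluctuations}\label{sec:clt}

We assume Hypothesis \ref{hyp:diffuse} and begin with the system \eqref{eq:general}. Let $\bar u(y)$ solve
\[
d\bar u_t=\Bigl(\Gamma_0(t,x,\bar u_t)+\int\cK(x,x')\Gamma(\bar u_t,u'_t)\,\mu(ds')\Bigr)dt+G(t,x)\,dW_t,\qquad\bar u_0=z+\Sigma\zeta,
\]
where $\mu$ is the law of $(x,\bar u(y))$ for $y\sim\kappa$. This equation is well posed by the usual Picard iteration \cite{Sznitman}, and the law of $\bar u(y)$ is continuous in $y$. Let $\bar u^j$ be the copy of $\bar u(y^j)$ driven by $(\zeta^j,W^j)$, and put $\bar s^j=(x^j,\bar u^j)$. The $\bar s^j$ are independent of each other and of $B$. Their laws, averaged over $j$, converge to $\mu$ and are therefore tight. As $\Gamma$ is bounded, the arrays $\|u^j\|$ and $\|\bar u^j\|$ are tame.

\begin{lemma}\label{lem:average}
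Let $g:S\times S\to\R$ be continuous and of polynomial growth. Then
\[
\sum_kB^{jk}g(\bar s^j,\bar s^k)-\int\cK(x^j,x')g(\bar s^j,s')\,\mu(ds')
\]
is negligible. The same is true with $B^{kj}$ and $\cK(x',x^j)$ in place of $B^{jk}$ and $\cK(x^j,x')$.
\end{lemma}

\begin{proof}
The two cases are symmetric. The array is tame by Lemma \ref{lem:Q}, so it is enough to estimate $[\,\cdot\,]_1$.

First let $g=g(s')$ be bounded, and put $\tilde g(y)=\E g(x,\bar u(y))$. Given $B$, the sum $\sum_k\Bo^{jk}g(\bar s^k)$ has mean $\sum_k\Bo^{jk}\tilde g(y^k)$ and variance at most $C\sum_k|\Bo^{jk}|^2$. It is negligible by items 2 and 3 of Hypothesis \ref{hyp:diffuse}. The sum $\sum_k\bar B^{jk}g(\bar s^k)$ has variance $O(1/n)$, and its mean converges to the integral uniformly in $x^j$. The lemma thus holds for finite sums of bounded continuous products $g_1(s)g_2(s')$.

Next let $g$ be bounded and $\eta>0$. Choose a compact $S_\eta\subset S$ with mass at least $1-\eta$ under $\mu$ and under all the averaged laws. A partition of unity gives a finite sum $\sum_ig_i(s)g(s_i,s')$ which is bounded by $\sup|g|$ and is within $\eta$ of $g$ on $S_\eta\times S_\eta$. Replacing $g$ by this sum changes the array, in $[\,\cdot\,]_1$, by at most $C\eta+C[(1+\varrho_j)\one_{\{\bar s^j\notin S_\eta\}}]_1\le C\sqrt\eta$.

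Finally, truncating a general $g$ at $\pm N$ changes it by at most $g^2/N$, and so changes the array by at most $C/N$ in $[\,\cdot\,]_1$.
\end{proof}

Subtract the equations for $u^j$ and $\bar u^j$. By \eqref{eq:gronwall}, $\|u^j-\bar u^j\|\le C(Qv)^j$, where
\[
v^j=\int_0^T\Bigl|\sum_kB^{jk}\Gamma(\bar u^j_t,\bar u^k_t)-\int\cK(x^j,x')\Gamma(\bar u^j_t,u'_t)\,\mu(ds')\Bigr|\,dt .
\]
Lemmas \ref{lem:Q} and \ref{lem:average} and dominated convergence in $t$ show that
\begin{equation}\label{eq:lln}
\|u^j-\bar u^j\|\ \text{ is negligible.}
\end{equation}

We now differentiate with respect to the noise. Let $\psi'_t(s)\in\R^q$ be the mass that the vector measure $\partial\psi(s)$ gives to $[t,T]$. The Jacobian of the drift in \eqref{eq:general} is
\[
J^{jk}_t=\one_{\{j=k\}}\Bigl(\nabla\Gamma_0(t,x^j,u^j_t)+\sum_lB^{jl}\nabla_1\Gamma(u^j_t,u^l_t)\Bigr)+B^{jk}\nabla_2\Gamma(u^j_t,u^k_t),
\]
and it satisfies $|J^{jk}_t|\le C(\one_{\{j=k\}}+\Lambda_{jk})$. Define the adjoint variables, pathwise, by
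\begin{equation}\label{eq:adjoint}
P^j_t=\psi'_t(s^j)+\int_t^T\sum_k(J^{kj}_r)^{\top}P^k_r\,dr .
\end{equation}
The array $\sup_t|P^j_t|$ is tame by \eqref{eq:gronwall}.

For fixed $B$, the solution $u$ is a Lipschitz $C^1$ function of the Gaussian paths $w^j_t=u^j_0+\int_0^tG(r,x^j)\,dW^j_r$. Its derivative $\theta$ in an absolutely continuous direction $\omega$ solves $\dot\theta=J\theta+\dot\omega$, with $\theta_0=\omega_0$. By \eqref{eq:adjoint} and Fubini's theorem, the derivative of $\sum_j\psi(s^j)$ in this direction is
\begin{equation}\label{eq:derivative}
\sum_j\Bigl(\psi'_0(s^j)\cdot\theta^j_0+\int_0^T\psi'_t(s^j)\cdot\dot\theta^j_t\,dt\Bigr)=\sum_j\Bigl(P^j_0\cdot\omega^j_0+\int_0^TP^j_t\cdot\dot\omega^j_t\,dt\Bigr).
\end{equation}

The limiting adjoint is defined as follows. Put $\bar J_t(s)=\nabla\Gamma_0(t,x,u_t)+\int\cK(x,x')\nabla_1\Gamma(u_t,u'_t)\mu(ds')$, and let
\begin{equation}\label{eq:limitadjoint}
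\bar P_t(s)=\psi'_t(s)+\int_t^T\Bigl\{\bar J_r(s)^{\top}\bar P_r(s)+\int\bigl[\cK(x',x)\nabla_2\Gamma(u'_r,u_r)\bigr]^{\top}\bar P_r(s')\,\mu(ds')\Bigr\}dr .
\end{equation}
This is a linear Volterra equation with bounded coefficients. Picard iteration gives a unique solution with $|\bar P_t(s)|\le C(1+\|u\|)^\gamma$, and it is continuous in $s$. Define
\begin{equation}\label{eq:sigma}
\begin{aligned}
\Psi(s)&=\psi(s)+\int_0^T\!\!\int\bar P_r(s')\cdot\cK(x',x)\Gamma(u'_r,u_r)\,\mu(ds')\,dr,\\
\sigma^2(\psi)&=\int\Var\Psi(x,\bar u(y))\,\kappa(dy).
\end{aligned}
\end{equation}
Then $\Psi$ is an observable, and \eqref{eq:limitadjoint} says that $\bar P_t=\Psi'_t+\int_t^T\bar J_r^{\top}\bar P_r\,dr$. This is the adjoint equation for $\Psi$ in the dynamics of $\bar u^j$. Hence the derivative of $\sum_j\Psi(\bar s^j)$ is the right side of \eqref{eq:derivative}, with $\bar P^j_t:=\bar P_t(\bar s^j)$ in place of $P^j_t$.

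\begin{lemma}\label{lem:adjoint}
The array $\sup_t|P^j_t-\bar P^j_t|$ is negligible.
\end{lemma}

\begin{proof}
Let $e^j_r$ be the difference between
\begin{equation}\label{eq:residual}
\sum_k(J^{kj}_r)^{\top}\bar P^k_r=\Bigl[\nabla\Gamma_0(r,x^j,u^j_r)+\sum_kB^{jk}\nabla_1\Gamma(u^j_r,u^k_r)\Bigr]^{\top}\bar P^j_r+\sum_k\bigl[B^{kj}\nabla_2\Gamma(u^k_r,u^j_r)\bigr]^{\top}\bar P^k_r
\end{equation}
and the term in braces in \eqref{eq:limitadjoint}, evaluated at $s=\bar s^j$. By \eqref{eq:gronwall},
\[
\sup_t|P^j_t-\bar P^j_t|\le C(Qv)^j,\qquad v^j=\|\partial\psi(s^j)-\partial\psi(\bar s^j)\|+\int_0^T|e^j_r|\,dr .
\]
The first part of $v$ is tame. It is negligible by \eqref{eq:lln}, the continuity of $\partial\psi$, and the tightness of the averaged laws.

Each gradient $g$ in \eqref{eq:residual} is bounded and continuous. For every $\eta>0$ it therefore satisfies $|g(w)-g(\bar w)|\le\eta(1+|\bar w|)+C_\eta|w-\bar w|$. By Lemma \ref{lem:Q} and \eqref{eq:lln}, replacing $u$ by $\bar u$ in \eqref{eq:residual} costs at most $\eta$ times a fixed tame array, plus a negligible one. As $\eta$ is arbitrary, the cost is negligible. After this replacement, Lemma \ref{lem:average}, applied entry by entry, shows that $e_r$ is negligible for each $r$. Since $[e_r]_p$ is bounded uniformly in $r$ and $n$, the array $v$ is negligible, and so is $Qv$.
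\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{The system \eqref{eq:general}.} Let $\bar Z_n=n^{-1/2}\sum_j(\Psi(\bar s^j)-\E\Psi(\bar s^j))$. The Gaussian Poincar\'e inequality \cite{Bog} bounds the variance of a function by the mean square of its Cameron--Martin gradient. We apply it to $Z_n-\bar Z_n$, conditionally on $B$. By \eqref{eq:derivative},
\begin{equation}\label{eq:poincare}
\E|Z_n-\bar Z_n|^2\le\frac1n\sum_j\E\Bigl(|\Sigma^{\top}(P^j_0-\bar P^j_0)|^2+\int_0^T|G(t,x^j)^{\top}(P^j_t-\bar P^j_t)|^2dt\Bigr),
\end{equation}
which tends to zero by Lemma \ref{lem:adjoint}. The variable $\bar Z_n$ is independent of $B$. Its summands are independent and form a tame array, and its variance tends to $\sigma^2(\psi)$ by Hypothesis \ref{hyp:initial}. Lyapunov's theorem concludes this case.

\emph{The system \eqref{eq:model} with Lipschitz $f$.} Let $f^\eta$ be the componentwise mollification of $f$ at scale $\eta$, and mark the corresponding objects with a superscript $\eta$. By \eqref{eq:gronwall},
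\begin{equation}\label{eq:mollify}
\|u^{j,\eta}-u^j\|\le C\eta\,(Q\varrho)^j .
\end{equation}
Let $\eta=\eta_n\to0$ and $\eta'=1/n$. The averaged laws of the $s^j$ are tight, by \eqref{eq:mild} and the compactness of $\cA$. Hence $\|\partial\psi(s^{j,\eta})-\partial\psi(s^{j,\eta'})\|$ is negligible.

The quadratic variation of each coordinate of $u^{j,\eta}$ grows at a rate bounded below. By Tanaka's formula, its expected local time at any level is at most $C\E(1+\|u^{j,\eta}\|+\varrho_j)$. The occupation formula then gives, uniformly in $\eta$,
\[
\frac1n\sum_j\E\int_0^Tg(u^{j,\eta}_{\alpha,t})\,dt\le C\int_\R g\qquad\text{for measurable }g\ge0 .
\]
Comparing both $\nabla f^\eta$ and $\nabla f^{\eta'}$ with the Lipschitz function $\nabla f^\tau$, for fixed $\tau>0$, we find
\[
\limsup_n\Bigl[\int_0^T\bigl|\nabla f^\eta(u^{j,\eta}_t)-\nabla f^{\eta'}(u^{j,\eta'}_t)\bigr|dt\Bigr]_1\le C\sum_\alpha\int_{-N}^N|f_\alpha'-(f^\tau_\alpha)'|+\frac CN .
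\]
Letting $\tau\to0$ and then $N\to\infty$ shows that this bounded array is negligible. In the present case the integrand of \eqref{eq:adjoint} is $-L^{\top}P^j_r+\nabla f^\eta(u^{j,\eta}_r)\sum_k(B^{kj})^{\top}P^k_r$. So \eqref{eq:gronwall} shows that $\sup_t|P^{j,\eta}_t-P^{j,\eta'}_t|$ is negligible, and $Z_n^\eta-Z_n^{\eta'}\to0$ in $L^2$ as in \eqref{eq:poincare}. Also $Z_n^{\eta'}-Z_n\to0$ in $L^2$ by \eqref{eq:mollify}. The sequence $\eta_n\to0$ was arbitrary, so
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\E|Z_n^\eta-Z_n|^2=0 .
\]
The limiting variances for $f^\eta$ therefore converge as $\eta\to0$, and the conclusions pass from $Z_n^\eta$ to $Z_n$.

\emph{The bound \eqref{eq:selfav}.} Let $B'$ be an independent copy of $B$, with associated $M'$ and $\varrho'$. Replace the pair $\{j,k\}$ of $B$ by that of $B'$, and let $\Delta_{jk}u^l$ be the resulting change of $u^l$. Since the interaction is bounded, \eqref{eq:gronwall} gives
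\[
\|\Delta_{jk}u^l\|\le C(M_{jk}+M'_{jk})(Q_{lj}+Q_{lk})\le C(Q\one)^l .
\]
Now $M_{jk}+M'_{jk}\le C/d_n$. For every tame $v\ge0$ it follows that
\begin{equation}\label{eq:edges}
\sum_{j\le k}\E\Bigl(\sum_lv^l\|\Delta_{jk}u^l\|\Bigr)^2\le\frac C{d_n}\sum_j\E\bigl[(\varrho_j+\varrho'_j)((Qv)^j)^2\bigr]\le\frac{Cn}{d_n}.
\end{equation}
With $v^l=(1+\|u^l\|+(Q\one)^l)^\gamma$, the change of $\psi(s^l)$ is at most $Cv^l\|\Delta_{jk}u^l\|$. The Efron--Stein inequality \cite{BLM} and Jensen's inequality now give \eqref{eq:selfav}.
\end{proof}

\subsection{The mean of the empirical measure}\label{sec:bias}

From now on we consider \eqref{eq:model} only. Let $\mathcal L_\gamma$ be the set of continuous $\psi:S\to\R$ such that
\[
\psi(x,0)=0,\qquad|\psi(x,u)-\psi(x,u')|\le(1+\|u\|+\|u'\|)^\gamma\|u-u'\| .
\]
Up to a function of $x$, every observable is a multiple of an element of some $\mathcal L_\gamma$. For $\nu,\nu'\in Y_T$ with the same marginal on $D$, let $\dist(\nu,\nu')$ be the supremum of $\la\nu-\nu',\psi\ra$ over those $\psi\in\mathcal L_0$ which are $1$-Lipschitz in $u$ for $\|\cdot\|_\lambda$. This is a finite metric on such measures.

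\begin{lemma}\label{lem:contraction}
For $\lambda$ large, for all $\eps\in(0,1]$ and $n\le\infty$, and for all $\psi\in\mathcal L_\gamma$,
\[
\dist(\cT^\eps_n\nu,\cT^\eps_n\nu')\le\tfrac12\dist(\nu,\nu'),\qquad|\la\cT^\eps_n\nu-\cT^\eps_n\nu',\psi\ra|\le C_\gamma\dist(\nu,\nu').
\]
\end{lemma}

\begin{proof}
The law of $H^\eps(x,\nu)$ is the convolution exponential of a finite signed measure which is linear in $\nu$. We differentiate along $\nu_\tau=\tau\nu+(1-\tau)\nu'$. Writing $U_\tau=\xi(y)+\cA H^\eps(x,\nu_\tau)$, we obtain $\la\cT^\eps_n\nu-\cT^\eps_n\nu',\psi\ra=\la\nu-\nu',\psi^*\ra$, where
\[
\psi^*(s')=\int_0^1\!\!\int\sum_ap_a(x,x')\,\frac1\eps\,\E\bigl[\psi(x,U_\tau+\eps\cA af(u'))-\psi(x,U_\tau)\bigr]\kappa_n(dy)\,d\tau .
\]
If $\psi$ is $1$-Lipschitz for $\|\cdot\|_\lambda$, then $\psi^*$ is $C/\lambda$-Lipschitz for the same norm. This gives the first bound. Next, $\|H^\eps\|$ is at most $C\eps$ times a Poisson variable of mean at most $C/\eps$, so its moments are bounded uniformly. Hence $\psi^*$ is $C_\gamma$-Lipschitz for $\psi\in\mathcal L_\gamma$, which gives the second bound.
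\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
Let $\eps>0$. The measures in the range of $\cT_n^\eps$ have a common marginal on $D$, are tight, and have bounded second moments. The iterates are Cauchy for $\dist$, so they converge in $\dist$ to any weak limit point. By Lemma \ref{lem:contraction}, that point is the unique fixed point. For $\eps=0$, the fixed points correspond, through $h=H^0(\cdot,\nu)$, to those of
\begin{equation}\label{eq:volterra}
h\longmapsto\int\cK(\cdot,x)\,\E f\bigl(\xi(y)+\cA h(x)\bigr)\,\kappa_n(dy).
\end{equation}
For large $\lambda$ this is a $\frac12$-contraction of $C(D,X)$ in the norm $\sup_x\|h(x)\|_\lambda$.
\end{proof}

The noise supplies the smoothness that $f$ lacks. Let $\psi$ be a continuous function from $S$ to a Banach space, of norm at most $(1+\|u\|)^\gamma$, and put $\chi_\psi(y,h)=\E\psi(x,\xi(y)+\cA h)$. With $\mathcal W(v)=\int_0^TG(t,x)^{-1}v_t\cdot dW_t$, the Cameron--Martin formula reads
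\[
\chi_\psi(y,h+v)=\E\bigl[\psi(x,\xi(y)+\cA h)\exp\bigl(\mathcal W(v)-\tfrac12\E\mathcal W(v)^2\bigr)\bigr].
\]
Expand the exponential in Wick powers and apply the Cauchy--Schwarz inequality. This shows that $\chi_\psi$ is smooth in $h\in X$, with
\begin{equation}\label{eq:smooth}
\|\partial^r\chi_\psi(y,h)[v_1,\dots,v_r]\|\le C_{r,\gamma}(1+|z|+\|h\|)^\gamma\prod_{i=1}^r\|v_i\|_{L^2[0,T]} .
\end{equation}

We also need a decoupling inequality. Its proof uses the exchange argument behind the Efron--Stein inequality and Chatterjee's covariance formula \cite{Chatterjee}.

\begin{lemma}\label{lem:decouple}
Let $U^1,\dots,U^n$ be functions of finitely many independent variables $\omega=(\omega_i)$, with values in a ball $X_0$ of $X$. Let $\omega^{(i)}$ be $\omega$ with $\omega_i$ resampled. Let $\tilde U^1,\dots,\tilde U^n$ be independent, with $\tilde U^k$ distributed as $U^k$. If $\Theta$ is bounded and $C^2$ on $X_0^n$, and $\|\partial_k\partial_l\Theta\|\le c_0$ for all $k\ne l$, then
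\[
|\E\Theta(U)-\E\Theta(\tilde U)|\le\frac{c_0}2\sum_i\E\Bigl(\sum_k\|U^k(\omega)-U^k(\omega^{(i)})\|\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Let $\omega'$ be the independent copy used for resampling, and take $\tilde U$ independent of $(\omega,\omega')$. Let $\omega^{[i]}$ take its first $i$ coordinates from $\omega'$ and the others from $\omega$. Put
\[
\Theta_k(\omega,\omega')=\Theta\bigl(\tilde U^1,\dots,\tilde U^{k-1},U^k(\omega),U^{k+1}(\omega'),\dots,U^n(\omega')\bigr).
\]
Telescoping first in $k$ and then in $i$ gives
\[
\E\Theta(U)-\E\Theta(\tilde U)=\sum_{k,i}\E\bigl[\Theta_k(\omega,\omega^{[i-1]})-\Theta_k(\omega,\omega^{[i]})\bigr].
\]
Exchanging $\omega_i$ and $\omega_i'$ turns $\omega$ into $\omega^{(i)}$, and it swaps $\omega^{[i-1]}$ with $\omega^{[i]}$. The summand therefore equals
\[
\tfrac12\E\bigl[\Theta_k(\omega,\omega^{[i-1]})-\Theta_k(\omega,\omega^{[i]})-\Theta_k(\omega^{(i)},\omega^{[i-1]})+\Theta_k(\omega^{(i)},\omega^{[i]})\bigr].
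\]
The mixed difference is at most $c_0\|U^k(\omega)-U^k(\omega^{(i)})\|\sum_l\|U^l(\omega^{[i-1]})-U^l(\omega^{[i]})\|$ in absolute value. Sum over $k$ and then use the Cauchy--Schwarz inequality, noting that $(\omega^{[i-1]},\omega^{[i]})$ has the law of $(\omega,\omega^{(i)})$.
\end{proof}

Assume Hypothesis \ref{hyp:random}, and write $\eps=1/d_n$ and $\nu_n=\E\hat\mu^n$. Let $r_n=1/n$ if the network is directed, and $r_n=1/d_n$ otherwise. We show that $\nu_n$ nearly solves the equation of the sparse neural field.

\begin{lemma}\label{lem:almost}
For all $\psi\in\mathcal L_\gamma$, we have $|\la\nu_n-\cT^\eps_n\nu_n,\psi\ra|\le C_\gamma r_n$.
\end{lemma}

\begin{proof}
Fix $j$, and put $w_j=(1+|z^j|)^{\gamma+1}$ and $\chi=\chi_\psi(y^j,\cdot)$. It suffices to prove that
\[
|\E\psi(s^j)-\E\chi(H^\eps(x^j,\nu_n))|\le Cw_jr_n,
\]
and then to average over $j$. The moments of $\varrho_j$ are bounded uniformly in $j$ and $n$, by \eqref{eq:degree}. They remain bounded after conditioning on two of the pairs, since each pair contributes a bounded amount.

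\emph{Step 1: removing the feedback.} Resample $\xi^j$ and all pairs containing $j$. Call the new weights $\tilde B$ and the new solution $\tilde u$. Then $\tilde u$ has the law of $u$, and it is independent of $\xi^j$ and $(B^{jk})_k$. Let $Q'\le Q$ be the matrix $Q$ computed after setting row and column $j$ of $B$ to zero. Both $(u^k)_{k\ne j}$ and $(\tilde u^k)_{k\ne j}$ solve the system without neuron $j$, with an additional input. By \eqref{eq:gronwall},
\[
\|u^k-\tilde u^k\|\le C\sum_{l\ne j}Q'_{kl}\bigl(|B^{lj}|+|\tilde B^{lj}|\bigr),\qquad k\ne j .
\]
Hence $\psi(s^j)$ differs from $\psi(x^j,\xi^j+\cA\sum_kB^{jk}f(\tilde u^k))$ by at most
\[
C(1+\|\xi^j\|+\varrho_j)^\gamma\Bigl(|B^{jj}|+\sum_{k,l\ne j}|B^{jk}|\,Q'_{kl}\,\bigl(|B^{lj}|+|\tilde B^{lj}|\bigr)\Bigr).
\]
The matrix $Q'$ is independent of all the other factors, and $\sum_{k,l}\E Q'_{kl}\le Cn$ by Lemma \ref{lem:Q}. Each weight has $\E|B^{jk}|\le C/n$. The two weights in a product are independent, except possibly $B^{jk}$ and $B^{kj}$ in a network that is not directed. In that case $\E|B^{jk}||B^{kj}|\le C/(nd_n)$. The expectation of the last display is therefore at most $Cw_jr_n$.

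\emph{Step 2: decoupling the presynaptic neurons.} We are left with $\E\Theta(f(\tilde u^1),\dots,f(\tilde u^n))$, where $\Theta(v)=\E\chi(\sum_kB^{jk}v^k)$. By \eqref{eq:smooth}, $\|\partial_k\partial_l\Theta\|\le Cw_j/n^2$ for $k\ne l$ when all $\|v^k\|\le\sup|f|$. We apply Lemma \ref{lem:decouple}, with the processes $\xi^l$ and the pairs of weights as the independent variables. Resampling $\xi^l$ to $\xi'^l$ changes $u^k$ by at most $CQ_{kl}\|\xi^l-\xi'^l\|$. So the processes contribute at most $Cn[Q\one]_2^2\le Cn$ to the sum in that lemma. The pairs contribute at most $Cn/d_n$, by \eqref{eq:edges}. At a cost $Cw_j/n$, we may thus replace the $\tilde u^k$ by independent processes $v^k$ with the same laws.

\emph{Step 3: passing to a Poisson sum.} We now have $\E\chi(\eps\sum_kY_k)$, with independent terms $Y_k=K^{jk}f(v^k)$. Let $Y_k'$ be the sum of $af(u')$ over an independent Poisson process on $\mathbb A\times X$ with intensity $\varphi_np_a(x^j,x^k)\PP(u^k\in du')$. Then $\eps\sum_kY'_k$ has the law of $H^\eps(x^j,\nu_n)$. We replace the $Y_k$ by the $Y'_k$ one at a time.

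At stage $k$, let $\Upsilon(v)$ be the expectation of $\chi(\eps v+\eps\sum_{l<k}Y'_l+\eps\sum_{l>k}Y_l)$. By \eqref{eq:smooth}, the function $\tilde\Upsilon(v)=\Upsilon(v)-\Upsilon(0)-\partial\Upsilon(0)[v]$ satisfies
\[
\tilde\Upsilon(0)=0,\qquad|\tilde\Upsilon(v)|\le Cw_j\eps^2(1+\|v\|)^{\gamma+3}.
\]
Let $k\ne j$. Then $\E Y_k=\E Y_k'$. Split the expectation for $Y_k'$ according to whether there are zero, one, or more Poisson points. By Hypothesis \ref{hyp:random}, both $\E\tilde\Upsilon(Y_k)$ and $\E\tilde\Upsilon(Y'_k)$ equal
\[
\varphi_n\sum_ap_a(x^j,x^k)\,\E\tilde\Upsilon(af(v^k))+O(w_j\eps^2\varphi_n^2).
\]
As $\eps\varphi_n=1/n$, this replacement costs $Cw_j/n^2$. For $k=j$, both $\E\Upsilon(Y_j)$ and $\E\Upsilon(Y_j')$ equal $\Upsilon(0)+O(w_j\eps\varphi_n)$. The total cost is $Cw_j/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, items 1 and 2]
Lemmas \ref{lem:contraction} and \ref{lem:almost} give
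\[
\dist(\nu_n,\mu_n^\eps)\le Cr_n+\tfrac12\dist(\nu_n,\mu^\eps_n),
\]
so that $\dist(\nu_n,\mu_n^\eps)\le Cr_n$. For an observable $\psi$, the same two lemmas give
\[
|\la\nu_n-\mu_n^\eps,\psi\ra|\le|\la\nu_n-\cT^\eps_n\nu_n,\psi\ra|+|\la\cT^\eps_n\nu_n-\cT^\eps_n\mu_n^\eps,\psi\ra|\le Cr_n .
\]
This is item 1. Together with \eqref{eq:selfav}, it shows that $\sqrt n\la\hat\mu^n-\mu^\eps_n,\psi\ra-Z_n\to0$ in $L^2$ on a directed network. Item 2 follows from Theorem \ref{thm:clt} and Lemma \ref{lem:graphs}.
\end{proof}

\subsection{Expansion in the inverse degree}\label{sec:expansion}

\begin{proof}[Proof of Theorem \ref{thm:main}, item 3]
We prove the expansion for every continuous $\psi$ of polynomial growth with values in a Banach space. All bounds are uniform in $n\le\infty$. Call a function of $\eps$ \emph{expandable to order $N$} if it is a polynomial in $\eps$ with bounded coefficients, up to $O(\eps^{N+1})$. By Taylor's formula, this property is preserved by maps whose derivatives of all orders are bounded on bounded sets.

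Let $X^{\otimes r}$ be the completed projective tensor power, and define
\[
\psi_r(s')=\sum_ap_a(\cdot,x')\,(af(u'))^{\otimes r}\in C(D,X^{\otimes r}),\qquad c^\eps_r=\la\mu_n^\eps,\psi_r\ra .
\]
Each $\psi_r$ is bounded and continuous. The $r$th cumulant of $H^\eps(x,\mu_n^\eps)$ is $\eps^{r-1}c_r^\eps(x)$. Hence the centred input $\tilde H=H^\eps(x,\mu_n^\eps)-c_1^\eps(x)$ satisfies
\[
\E\tilde H^{\otimes r}=\sum_\pi\eps^{r-|\pi|}c^\eps_\pi(x).
\]
The sum runs over the partitions of $\{1,\dots,r\}$ without singletons, $|\pi|\le r/2$ is the number of blocks, and $c_\pi^\eps$ is the tensor product with one factor $c_i^\eps$ for each block of size $i$. In particular $\E\|\tilde H\|_{L^2}^{2r}\le C\sup_t\E|\tilde H_t|^{2r}\le C\eps^r$.

The fixed point equation reads $\la\mu_n^\eps,\psi\ra=\int\E\chi_\psi(y,c_1^\eps(x)+\tilde H)\kappa_n(dy)$. We expand to order $2N+1$ in $\tilde H$, and bound the remainder by \eqref{eq:smooth} and the Cauchy--Schwarz inequality. With $\Theta_\psi(h)=\int\chi_\psi(y,h(x))\kappa_n(dy)$, the result is
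\begin{equation}\label{eq:taylor}
\la\mu_n^\eps,\psi\ra=\Theta_\psi(c_1^\eps)+\sum_{r=2}^{2N+1}\sum_\pi\frac{\eps^{r-|\pi|}}{r!}\int\partial^r\chi_\psi(y,c_1^\eps(x))[c_\pi^\eps(x)]\,\kappa_n(dy)+O(\eps^{N+1}).
\end{equation}

We argue by induction on $N\ge0$. For $N=0$ the double sum is empty. For $N\ge1$, suppose that every $\la\mu_n^\eps,\psi\ra$, and so every $c_r^\eps$, is expandable to order $N-1$. By \eqref{eq:smooth}, the integrals in \eqref{eq:taylor} are expandable to order $N-1$. Since $r-|\pi|\ge1$, the double sum is expandable to order $N$.

Taking $\psi=\psi_1$, we see that $c_1^\eps-\Theta_{\psi_1}(c_1^\eps)$ is expandable to order $N$. Now $\Theta_{\psi_1}$ is the contraction \eqref{eq:volterra}, and all its derivatives are bounded. Thus $\mathrm{Id}-\Theta_{\psi_1}$ has a smooth inverse with bounded derivatives, and $c_1^\eps$ is expandable to order $N$. By \eqref{eq:taylor}, so is every $\la\mu_n^\eps,\psi\ra$. This completes the induction.

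The case $N=0$ identifies the constant term as $\la\mu_n^0,\psi\ra$. The case $N=1$ gives
\begin{equation}\label{eq:b1}
b_{1,n}(\psi)=\int\Bigl(\partial\chi_\psi(y,c_1^0(x))[h_1(x)]+\tfrac12\partial^2\chi_\psi(y,c_1^0(x))[c_2^0(x)]\Bigr)\kappa_n(dy),\qquad h_1=b_{1,n}(\psi_1).
\end{equation}
Both $c_1^0$ and $h_1$ are fixed points of $\frac12$-contractions, and all the integrands are continuous in $y$ with polynomial growth. By Hypothesis \ref{hyp:initial}, the quantities $c_1^0$, $c_2^0$, $h_1$ and $b_{1,n}(\psi)$ converge, in this order, to their values at $n=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
By Theorem \ref{thm:clt}, $\la\hat\mu^n-\mu_n^0,\psi\ra$ has variance $(\sigma^2(\psi)+o(1))/n$. By items 1 and 3 of Theorem \ref{thm:main}, its mean is $(b_1(\psi)+o(1))/d_n+O(1/n)$. These two facts and item 2 give all the assertions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:first}]
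For $\psi=g(x,u_t)$, the average of $\chi_\psi(y,c_1^0(x)+v)$ over $z$ is the integral of $g(x,\cdot)$ against $\cN(m(t,x)+(\cA v)_t,V(t,x))$. The matrix $V(t,x)$ is invertible for $t>0$, and the Gaussian density satisfies $\partial_V=\frac12\partial_m^2$. So \eqref{eq:b1} is the stated formula, with the stated $V_1$ and with $m_1(t,x)=(\cA h_1(x))_t$. This computation only needs $g$ to be continuous and of polynomial growth. Applying it to the value of $\psi_1$ at time $t$ gives the equation for $m_1$.
\end{proof}

\subsection{Large Deviations}\label{sec:ldp}

\begin{proof}[Proof of Theorem \ref{thm:ldp}, item 1]
We use the following form of Sanov's theorem \cite[Theorem 3.5]{DG}. Let $y\mapsto\mathbf W_y$ be a weakly continuous probability kernel between Polish spaces, and let $n^{-1}\sum_j\delta_{y^j}\to\kappa$. Then the empirical measure of independent samples from the $\mathbf W_{y^j}$ satisfies a Large Deviation Principle in the weak topology, with good rate function
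\[
\mathcal I(\Xi)=\sup_{g\in C_b}\Bigl\{\la\Xi,g\ra-\int\log\la\mathbf W_y,e^g\ra\,\kappa(dy)\Bigr\}.
\]
We apply this to $\Xi^n=n^{-1}\sum_j\delta_{(x^j,\xi^j)}$. Since $y$ can be read from the sample, $\mathcal I(\Xi)$ equals $\cR(\Xi\,\|\int\mathbf W_y\,\kappa(dy))$ if $\Xi$ has initial marginal $\kappa$, and is infinite otherwise. By Fernique's theorem, $\PP(\la\Xi^n,\|u\|^2\ra>N)\le e^{-n(cN-C)}$. The weak and Wasserstein topologies agree on the weakly closed sets $\{\la\Xi,\|u\|^2\ra\le N\}$, so the principle holds in $Y_T$.

For $\Xi\in Y_T$, let $h_\Xi\in C(D,X)$ be the fixed point of $h\mapsto\int\cK(\cdot,x')f(u'+\cA h(x'))\,\Xi(ds')$. This map is a $\frac12$-contraction, as in \eqref{eq:volterra}, and it is continuous in $\Xi$ for each $h$. So $h_\Xi$ is continuous in $\Xi$. Let $\Phi(\Xi)$ be the image of $\Xi$ under $(x,u)\mapsto(x,u+\cA h_\Xi(x))$. Then $\Phi$ is a continuous bijection of $Y_T$, and $\Phi^{-1}(\nu)$ is obtained by subtracting $\cA H^0(x,\nu)$. Relative entropy is invariant under such shifts, so $\mathcal I\circ\Phi^{-1}=\cJ$. By the contraction principle \cite{DZ}, $\Phi(\Xi^n)$ satisfies the Large Deviation Principle with good rate function $\cJ$.

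Now $\Phi(\Xi^n)$ is the empirical measure of the solution $v$ of \eqref{eq:mild} with weights $\bar B$. We write
\[
Bf(u)-\bar Bf(v)=\Bo f(u)+\bar B(f(u)-f(v)).
\]
It follows that $e_t=n^{-1}\sum_j\sup_{r\le t}|u^j_r-v^j_r|$ satisfies $e_t\le C\int_0^t(\delta_n+e_r)\,dr$. The distance from $\hat\mu^n$ to $\Phi(\Xi^n)$ is thus always at most $C\delta_n$, and the principle passes to $\hat\mu^n$. The only zero of $\cJ$ is $\mu$, so the Borel--Cantelli lemma gives the almost sure convergence.
\end{proof}

For the converse we drive one set of neurons to prescribed firing rates, and we push a second set very hard in the direction in which the first already pushes it. Choosing the sets costs a bounded entropy per neuron, while the saving grows with the strength of the push.

\begin{proof}[Proof of Theorem \ref{thm:ldp}, item 2]
Suppose that $\delta_n$ is bounded below along a subsequence, to which we restrict.

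\emph{Step 1: finitely many firing rates detect the cut norm.} For $c\in\R^q$, the vector
\[
\bar F(x,c)=\int_{T/2}^T\E f\bigl(c+\xi_t(y)-\E\xi_t(y)\bigr)\,dt
\]
does not depend on $z$ and is continuous in $x$. Its $\alpha$th component is a function of $c_\alpha$ alone, namely the convolution of $f_\alpha$ with a mixture of centred Gaussian densities. The mixture has a positive Fourier transform. By Wiener's Tauberian theorem, the convolution is not constant.

Let $\mathbf e_\alpha$ be the coordinate vectors. By compactness of $D$ there are finitely many reals $\theta_i$ such that, for each $x$ and $\alpha$, one of the vectors $\bar F(x,\theta_i\mathbf e_\alpha)-\bar F(x,0)$ is a multiple of $\mathbf e_\alpha$ with length bounded below. Every $v\in[-1,1]^{qn}$ can therefore be written as
\[
v^k=\sum_{\alpha,i}w^k_{\alpha i}\bigl(\bar F(x^k,\theta_i\mathbf e_\alpha)-\bar F(x^k,0)\bigr),\qquad|w^k_{\alpha i}|\le C .
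\]
Split each $w_{\alpha i}$ into positive and negative parts, and recall that a convex function on $[0,1]^n$ is maximal at a vertex. With $\mathcal C=\{0\}\cup\{\theta_i\mathbf e_\alpha\}_{i,\alpha}$, this gives
\[
\delta_n\le C\max_{c^1,\dots,c^n\in\mathcal C}\frac1n\sum_j\Bigl|\sum_k\Bo^{jk}\bar F(x^k,c^k)\Bigr| .
\]
Hence there is $\eta>0$ such that, for each $n$, some $c^k\in\mathcal C$ and $\varsigma^j\in\{-1,1\}^q$ satisfy
\begin{equation}\label{eq:witness}
\frac1n\sum_{j,k}\varsigma^j\cdot\Bo^{jk}\bar F(x^k,c^k)\ge2\eta .
\end{equation}

\emph{Step 2: the controls.} Fix $N>0$; the constants $C$ below do not depend on $N$. Put $g_t(y,c)=\min(2t/T,1)\,(c-\E\xi_t(y))$. For $\omega=(c,\varsigma,\iota)$ in the finite set $\Omega=\mathcal C\times\{-1,1\}^q\times\{0,1\}$, define
\[
\beta_t(y,\omega)=\dot g_t(y,c)+Lg_t(y,c)+N\iota\,\one_{\{t\ge T/2\}}\,G(t,x)G(t,x)^{\top}\varsigma .
\]
Note that $\cA(\dot g+Lg)=g$ and $|\dot g_t+Lg_t|\le C(1+|z|)$. Given $\iota^1,\dots,\iota^n$, let $\omega^j=(c^j,\varsigma^j,\iota^j)$, $\beta^j=\beta(y^j,\omega^j)$ and $\tilde u^j=\xi^j+\cA\beta^j$. Set
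\[
U_n=\frac1n\sum_{j,k}\iota^j\varsigma^j\cdot\Bo^{jk}\int_{T/2}^T\E f(\tilde u^k_t)\,dt .
\]
The integral equals $\bar F(x^k,c^k)$ when $\iota^k=0$, and it is always bounded by $C$. Average $U_n$ over independent Bernoulli variables $\iota^j$ of mean $\tau$. The diagonal terms are $o(1)$ by assumption, so by \eqref{eq:witness} the average is at least $2\tau\eta-C\tau^2\delta_n-o(1)$. As $\delta_n^2\le R^n\le C$, we can fix $\tau>0$ independently of $N$, and then choose deterministic $\iota^j$, so that $U_n\ge\tau\eta$ for all large $n$.

\emph{Step 3: the entropy.} Along a further subsequence, $n^{-1}\sum_j\delta_{(y^j,\omega^j)}$ converges to some $\kappa(dy)\pi_y(\omega)$. Let $\nu_{y,\omega}$ be the law of $(x,\xi(y)+\cA\beta(y,\omega))$, and put $\nu_y=\sum_\omega\pi_y(\omega)\nu_{y,\omega}$ and $\nu=\int\nu_y\,\kappa(dy)$. The $\tilde u^j$ are independent, so the empirical measure of the $(x^j,\tilde u^j)$ converges to $\nu$ in probability, in $Y_T$.

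Let $\tilde{\mathbf P}^n$ and $\mathbf P^n$ be the laws of $\tilde u$ and $u$. For any event $\mathcal E$,
\[
\cR(\tilde{\mathbf P}^n\|\mathbf P^n)\ge-\tilde{\mathbf P}^n(\mathcal E)\log\mathbf P^n(\mathcal E)-\log2 .
\]
Let $\mathcal E$ be the event that the empirical measure lies in a small closed ball around $\nu$. The assumed upper bound and the lower semicontinuity of $\cJ$ give
\begin{equation}\label{eq:lower}
\liminf_nn^{-1}\cR(\tilde{\mathbf P}^n\|\mathbf P^n)\ge\cJ(\nu).
\end{equation}
On the other hand, by Girsanov's theorem,
\begin{align*}
\frac1n\cR(\tilde{\mathbf P}^n\|\mathbf P^n)&=\frac1{2n}\sum_j\E\int_0^T\bigl|G(t,x^j)^{-1}\bigl(\beta^j_t-(\bar Bf(\tilde u_t))^j-(\Bo f(\tilde u_t))^j\bigr)\bigr|^2dt\\
&\le\frac1{2n}\sum_j\E\int_0^T\bigl|G(t,x^j)^{-1}\bigl(\beta^j_t-(\bar Bf(\tilde u_t))^j\bigr)\bigr|^2dt-NU_n+C .
\end{align*}
Here $-NU_n$ is the cross term between $\Bo f$ and the last part of $\beta$. The other terms containing $\Bo f$ are bounded by the Cauchy--Schwarz inequality, using $R^n\le C$ and Hypothesis \ref{hyp:initial}.

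Let $\nu^0_y$ be the law of $(x,\xi(y)+\cA H^0(x,\nu))$, so that $\cJ(\nu)=\int\cR(\nu_y\|\nu_y^0)\kappa(dy)$. The bounded quantity $\max_j\|(\bar Bf(\tilde u))^j-H^0(x^j,\nu)\|$ tends to zero in probability. By the Cameron--Martin formula, the first term in the last display thus converges to the finite number
\[
\int\sum_\omega\pi_y(\omega)\cR(\nu_{y,\omega}\|\nu^0_y)\,\kappa(dy)=\cJ(\nu)+\int\sum_\omega\pi_y(\omega)\cR(\nu_{y,\omega}\|\nu_y)\,\kappa(dy).
\]
In particular $\cJ(\nu)<\infty$. The last integral is at most $\log|\Omega|$, because $\pi_y(\omega)\nu_{y,\omega}\le\nu_y$. Comparing with \eqref{eq:lower}, we obtain $N\tau\eta\le\log|\Omega|+C$. This is false for large $N$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

On a directed random network, the error of the neural field has two parts. One is a Gaussian fluctuation of size $n^{-1/2}$, whose limit does not depend on the sparsity. The other is a deterministic shift of size $1/d_n$, which dominates when $d_n\ll\sqrt n$ and is removed by the sparse neural field. Rare events depend on the network more finely than fluctuations do, since they detect any failure of convergence in cut norm.

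Three questions are left open. For networks with correlated reciprocal connections we have the Central Limit Theorem and the bound $O(1/d_n)$ on the shift, but we have not identified the shift. Our fluctuation results concern finitely many observables at a time, and we have not proved tightness in a space of distribution-valued paths, which \cite{CLP,SY} obtain in their ranges of $d_n$. Finally, our constants depend on $T$. Bounds that are uniform in time near a stable pattern would be needed to determine how sparsity moves the Turing-like bifurcations found in \cite{AM}.

\appendix
\section{Proof of Lemma \ref{lem:graphs}}\label{sec:appendix}

\begin{proof}
Up to factors depending on $q$, the number $\delta_n$ equals $n^{-1}\max w\cdot\Bo v$, where $v,w\in\{-1,1\}^{qn}$. This expression is invariant under transposition, so $\E\delta_n\to0$ implies item 3 of Hypothesis \ref{hyp:diffuse}. Averaging over random signs $v$ and using Khintchine's inequality gives
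\[
\frac1n\sum_j\Bigl(\sum_k|\Bo^{jk}|^2\Bigr)^{1/2}\le C\delta_n .
\]
The $j$th summand is at most $\varrho_j+C$. The array of summands is therefore tame, and hence negligible. Item 2 follows, because $\sum_k|\bar B^{jk}|^2\le C/n$.

Now assume Hypothesis \ref{hyp:random}. For fixed $j$, the $M_{jk}$ are independent, are at most $C/d_n$, and are nonzero with probability at most $C\varphi_n$. Since $d_n\ge1$,
\begin{equation}\label{eq:degree}
\E e^{\lambda\varrho_j}\le\exp\bigl(Cd_n(e^{C\lambda/d_n}-1)\bigr)\le\exp\bigl(C(e^{C\lambda}-1)\bigr),
\end{equation}
which gives item 1. For its almost sure version, we use
\[
e^{\lambda\varrho_j}\le\exp\Bigl(2\lambda\sum_{k<j}M_{jk}\Bigr)+\exp\Bigl(2\lambda\sum_{k\ge j}M_{jk}\Bigr).
\]
Each of the two families on the right is independent over $j$ and has bounded fourth moments. So its average exceeds its mean by $1$ with probability $O(n^{-2})$. We apply the Borel--Cantelli lemma for each integer $\lambda$.

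Finally, for fixed signs $v$ and $w$, the quantity $w\cdot(K-\E K)v$ is a sum of independent, bounded, centred terms, with total variance at most $Cnd_n$. Bernstein's inequality \cite{BLM} gives
\[
\PP\bigl(w\cdot(K-\E K)v>Nn\sqrt{d_n}\bigr)\le\exp\bigl(-cnN^2/(1+N)\bigr).
\]
There are $4^{qn}$ choices of signs, and $\E B-\bar B$ is block diagonal with entries $O(1/n)$. Taking $N$ large, we find that $\delta_n\le Cd_n^{-1/2}$ outside an event of probability $e^{-n}$. Since $\delta_n\le Cn$ always, $\delta_n\to0$ almost surely and in mean.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ANS} C.~Amorino, I.~Nourdin and R.~Shevchenko, \emph{Fractional interacting particle system: drift parameter estimation via Malliavin calculus}, arXiv:2502.06514.
\bibitem{AM} D.~Avitabile and J.~MacLaurin, \emph{Neural fields and noise-induced patterns in neurons on large disordered networks}, arXiv:2408.12540.
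\bibitem{BD} A.~Bernou and M.~Duerinckx, \emph{Uniform-in-time estimates on corrections to mean field for interacting Brownian particles}, arXiv:2405.19306.
\bibitem{BBW} S.~Bhamidi, A.~Budhiraja and R.~Wu, \emph{Weakly interacting particle systems on inhomogeneous random graphs}, Stochastic Process. Appl., 129 (2019).
\bibitem{Bog} V.~I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{BS} S.~Bourguin and K.~Spiliopoulos, \emph{Uniform-in-time quantitative fluctuations of large scale interacting particle systems}, arXiv:2605.03057.
\bibitem{Chatterjee} S.~Chatterjee, \emph{A new method of normal approximation}, Ann. Probab., 36 (2008).
\bibitem{CDG} F.~Coppini, H.~Dietert and G.~Giacomin, \emph{A law of large numbers and large deviations for interacting diffusions on Erd\H{o}s--R\'enyi graphs}, arXiv:1807.10921.
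\bibitem{CLP} F.~Coppini, E.~Lu\c{c}on and C.~Poquet, \emph{Central limit theorems for global and local empirical measures of diffusions on Erd\H{o}s--R\'enyi graphs}, arXiv:2206.06655.
\bibitem{DG} D.~A. Dawson and J.~G\"artner, \emph{Large deviations from the McKean--Vlasov limit for weakly interacting diffusions}, Stochastics, 20 (1987).
\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{LRW} D.~Lacker, K.~Ramanan and R.~Wu, \emph{Local weak convergence for sparse networks of interacting processes}, Ann. Appl. Probab., 33 (2023).
\bibitem{LYZ} D.~Lacker, L.~C. Yeung and F.~Zhou, \emph{Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation}, preprint, 2024.
\bibitem{LS} E.~Lu\c{c}on and W.~Stannat, \emph{Transition from Gaussian to non-Gaussian fluctuations for mean-field diffusions in spatial interaction}, Ann. Appl. Probab., 26 (2016).
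\bibitem{MP} F.~L. Metz and I.~P\'erez Castillo, \emph{Dynamical cavity method for continuous-time complex systems on sparse random graphs}, arXiv:2606.08689.
\bibitem{OR} R.~I. Oliveira and G.~Reis, \emph{Interacting diffusions on random graphs with diverging degrees: hydrodynamics and large deviations}, arXiv:1807.06898.
\bibitem{ORS} R.~I. Oliveira, G.~H. Reis and L.~M. Stolerman, \emph{Interacting diffusions on sparse graphs: hydrodynamics from local weak limits}, arXiv:1812.11924.
\bibitem{SY} M.~Shkolnikov and L.~C. Yeung, \emph{Universal central limit theorem for non-exchangeable interacting diffusions}, arXiv:2607.07598.
\bibitem{Sid} A.~Sidorenko, \emph{A partially ordered set of functionals corresponding to graphs}, Discrete Math., 131 (1994).
\bibitem{Sznitman} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991.
\bibitem{Tanaka} H.~Tanaka, \emph{Limit theorems for certain diffusion processes with interaction}, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984.
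\bibitem{WC} H.~R. Wilson and J.~D. Cowan, \emph{Excitatory and inhibitory interactions in localized populations of model neurons}, Biophys. J., 12 (1972).
\bibitem{YWT} M.~Yan, Z.~Wang and S.~Tang, \emph{Zero-shot size transfer for neural ODEs on sparse random graphs: graphon limits and adjoint convergence}, arXiv:2606.26662.
\end{thebibliography}

\end{document}
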